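# Hermite limits in elliptic homogenization in dimension two and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuations of solutions of $-\nabla\cdot A(G(x/\varepsilon))\nabla u_\varepsilon=\nabla\cdot f$ on $\mathbb R^d$, $d\ge2$, where $G$ is a Gaussian field with non-integrable covariance. We treat the degenerate case, in which the Gaussian limit of Duerinckx, Fischer and Gloria vanishes. The fluctuations are governed by the order to which the homogenized matrix responds to a constant shift of $G$. For $d\le4$ we prove the full Dobrushin–Major–Taqqu/Breuer–Major trichotomy, with non-Gaussian Hermite limits of every order, at arbitrary ellipticity contrast. For $d\ge5$ the trichotomy holds up to a sharp threshold, beyond which a new Gaussian regime appears.

## 1. The problem and the results

### Setting

Let $d\ge2$ and $0<\beta<d$. Let $G$ be a real centred stationary Gaussian field on $\mathbb R^d$ with covariance $c(x)=\int e^{is\cdot x}\varrho(s)\,ds$ and $c(0)=1$. We assume:

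- **(G1)** $|c(x)|\asymp(1+|x|)^{-\beta}$, $|\nabla c(x)|\lesssim(1+|x|)^{-\beta-1}$, and $c=c_0*c_0$ with $|c_0(x)|\lesssim(1+|x|)^{-(d+\beta)/2}$.
- **(G2)** $c(x)\sim c_\infty|x|^{-\beta}$ at infinity and $\varrho(s)\sim\varrho_0|s|^{\beta-d}$ at zero, with $c_\infty,\varrho_0>0$. The density $\varrho$ is continuous off the origin and is $O(|s|^{-d-1})$ at infinity.

Condition (G1) is the hypothesis of [DFG]. The model case is $c(x)=(1+|x|^2)^{-\beta/2}$.

Let $A$ be a smooth map from $\mathbb R$ to the symmetric $d\times d$ matrices, with all derivatives bounded and $\lambda\le A\le\lambda^{-1}$ for some $\lambda\in(0,1)$. Let $\bar a(z)$ be the homogenized matrix of the field $A(G(\cdot)+z)$, and put $\bar a=\bar a(0)$. The map $z\mapsto\bar a(z)$ is smooth (Lemma 1). Define the **effective rank**
$$m=\inf\{k\ge1:\ \bar a^{(k)}(0)\ne0\}\in\{1,2,\dots,\infty\}.$$
In dimension one, $1/\bar a(z)=E[1/A(G(0)+z)]$, so $m$ would be the Hermite rank of $1/A$.

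For $f,g\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, take the Lax–Milgram solutions of
$$-\nabla\cdot A(G(\tfrac\cdot\varepsilon))\nabla u_\varepsilon=\nabla\cdot f,\qquad-\nabla\cdot\bar a\nabla\bar u=\nabla\cdot f,\qquad-\nabla\cdot\bar a\nabla\bar v=\nabla\cdot g.$$
We study $F_\varepsilon=\int g\cdot\nabla u_\varepsilon$ and $F_\varepsilon^\circ=F_\varepsilon-EF_\varepsilon$ as $\varepsilon\to0$.

### Previous results

For $d=1$ the equation can be integrated explicitly. Bal, Garnier, Motsch and Perrier [BGMP] obtained a fractional Brownian limit for rank one. Gu and Bal [GB] obtained a Rosenblatt limit for rank two. Lechiheb, Nourdin, Zheng and Haouala [LNZH] treated every rank with $m\beta<1$, and noted that the lack of an explicit solution is the obstacle in higher dimension. Nualart and Zheng [NZ] treated $m\beta>1$.

For $d\ge2$ and short-range correlations, fluctuations are Gaussian; see [GM, AKM, DGO, DO]. For $\beta<d$ the best result is due to Duerinckx, Fischer and Gloria [DFG]: $\varepsilon^{-\beta/2}F^\circ_\varepsilon$ has a Gaussian limit. That limit is zero when $m\ge2$, which happens for instance for every even $A$. They call the possible degeneracy "an important question" and give criteria that exclude it, but do not identify a limit when it occurs. To my knowledge, no non-Gaussian limit was known for this model in any dimension $d\ge2$.

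### New results

Write $\Sigma s=s_1+\dots+s_k$ and $\widetilde\varphi(\xi)=\int e^{ix\cdot\xi}\varphi(x)\,dx$. Let $H_k$ be the monic Hermite polynomials, and let $W$ be Hermitian complex white noise on $\mathbb R^d$. For $m<\infty$ put
$$\Psi=\frac1{m!}\nabla\bar v\cdot\bar a^{(m)}(0)\nabla\bar u.$$
For $m\beta<d$, the Hermite field of order $m$ tested against $\Psi$ is
$$Z_m(\Psi)=\varrho_0^{m/2}\int\widetilde\Psi(\Sigma s)\prod_{j=1}^m|s_j|^{(\beta-d)/2}\,W(ds_1)\cdots W(ds_m).$$
It is non-Gaussian when $m\ge2$ and $\Psi\not\equiv0$.

**Theorem 1.** Let $\alpha=\min(m\beta,d)$. Suppose that $\alpha<\beta+4$, which always holds for $d\le4$, or that $A$ is even and $m=2$. Then the following limits hold in law.

**(a)** If $m\beta<d$, then $\varepsilon^{-m\beta/2}F_\varepsilon^\circ\to Z_m(\Psi)$.

**(b)** If $m\beta=d$, then $(\varepsilon^d|\log\varepsilon|)^{-1/2}F^\circ_\varepsilon\to\mathcal N\big(0,\ m!\,c_\infty^m|S^{d-1}|\int\Psi^2\big)$.

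**(c)** If $m\beta>d$, then $\varepsilon^{-d/2}F^\circ_\varepsilon\to\mathcal N(0,\varsigma^2)$, with $\varsigma^2$ given by (18). If $m<\infty$ and $\Psi\not\equiv0$, then $\varsigma^2>0$.

Moreover, for some $t>m\beta$ in case (a), and for $t=d$ in case (b),
$$E\Big|F_\varepsilon^\circ-\int\Psi(x)H_m(G(x/\varepsilon))\,dx\Big|^2\lesssim\varepsilon^t.\tag{1}$$
If $\alpha<4$, the three limits also hold with the centring $\int g\cdot\nabla\bar u$ in place of $EF_\varepsilon$.

**Theorem 2.** Suppose $\alpha\ge\beta+4$, and let $\mathcal G$ be the centred Gaussian variable (20).

- If $\alpha>\beta+4$, then $\varepsilon^{-2-\beta/2}F^\circ_\varepsilon\to\mathcal G$ in law.
- If $\alpha=\beta+4$, then (a) holds with limit $Z_m(\Psi)+\mathcal G$, (b) holds unchanged, and (c) holds with variance $\varsigma^2+E\mathcal G^2$.

**Theorem 3.** Let $c(x)=(1+|x|^2)^{-\beta/2}$. Every finite $m$ is the effective rank of some scalar $A$, and some even scalar $A$ has rank $2$. If $m<\infty$ and $\min(m\beta,d)\ge\beta+4$, there are a scalar $A$ of rank $m$ and data $f,g$ with $\mathcal G\ne0$.

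Thus all these regimes occur, and the threshold $\beta+4$ is sharp. The proofs apply unchanged to finite sums of observables, so the limits hold jointly for finitely many pairs $(f,g)$.

### Method

The strategy comes from Tran's work on quadratic functionals of Hermite-driven processes [T], which builds on Taqqu and Dobrushin–Major. One expands in Wiener chaos and writes each term in spectral form. The scale parameter then enters through a bounded kernel evaluated at small frequencies. One chaos dominates, and its coefficient is the value of that kernel at zero frequency.

Here the expansion is infinite and the kernels are not explicit. Section 2 shows that they are bounded and equal $\bar a^{(k)}(0)$ at zero frequency. Section 3 controls all high chaoses at once. Section 4 treats the main difficulty: the chaoses of order below $m$ need not vanish, and their kernels must be shown to be small enough near zero.

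The fibre decomposition is in the spirit of Conlon and Naddaf [CN]. The variable $\Xi_0$ below is the homogenization commutator of [DGO]. The doubling of exponents in Section 4 is analogous to the bootstrap in [AKM].

## 2. The chaos kernels

### Tools

We use standard facts on multiple integrals and Malliavin calculus [M, NP]. Let $\mu=\varrho\,ds$, and let $\|\cdot\|$ be the norm of the complex space $L^2(\Omega,\sigma(G))$. Let $I_k$ be the spectral multiple integrals, so that
$$H_k(G(x))=I_k(e^{ix\cdot\Sigma s}),\qquad\|I_k(y)\|^2=k!\,\|y\|^2_{L^2(\mu^{\otimes k})}\quad(y\text{ symmetric}).$$
Let $J_k$ be the projection onto the $k$th chaos.

Spatial shifts act as $Y(x)=e^{ix\cdot P}Y$, where $P$ multiplies the $k$th kernel by $\Sigma s$. On the orthogonal complement of the constants, $P$ has absolutely continuous spectrum. The Malliavin derivative $D_sI_k(y)=kI_{k-1}(y(\cdot,s))$ obeys the chain and product rules, and $D_sG(0)=1$. Also,
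$$D_s\chi(P)=\chi(P+s)D_s,\qquad J_kY=\frac{I_k(ED^kY)}{k!},\qquad\|D^NY\|^2=\sum_{k\ge N}\frac{k!\,\|J_kY\|^2}{(k-N)!},\tag{2}$$
where $\|D^NY\|^2=\int\|D_s^NY\|^2d\mu^{\otimes N}(s)$.

Let $\Pi$ be an orthogonal projection, and let $a$ be a self-adjoint operator with $\lambda\le a\le\lambda^{-1}$. Define $\Gamma[a,\Pi]h$ as the unique $v\in\operatorname{ran}\Pi$ with $\Pi(av-h)=0$. Then
$$\Gamma[a,\Pi]=\lambda\sum_{n\ge0}\big(\Pi(1-\lambda a)\big)^n\Pi.\tag{3}$$
This operator is self-adjoint, has norm at most $1/\lambda$, and depends strongly continuously on $\Pi$.

Set $\pi(\xi)=\xi\xi^T/|\xi|^2$ and $M(\xi)=\xi\xi^T/(\xi\cdot\bar a\xi)$, both equal to $0$ at $\xi=0$. On $L^2(\mathbb R^d\times\Omega)^d$ let $\Gamma=\Gamma[A(G(\cdot)),\pi(-i\nabla)]$, so that $\nabla u_1=-\Gamma f$. Write $[h](x)$ for the root mean square of $h$ over $B_1(x)$.

Our only input from quantitative homogenization is the annealed Calderón–Zygmund estimate of Duerinckx and Otto [DO], in the form [DFG, Proposition 2.5]. Under (G1), for $2\le r<\infty$,
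$$\|[\Gamma h]\|_{L^2(\mathbb R^d;L^r(\Omega))}\le C\,\|[h]\|_{L^2(\mathbb R^d;L^{r+1}(\Omega))}.\tag{CZ}$$
The constant depends only on $r,d,\lambda,c$ and a bound for $\|A\|_{W^{2,\infty}}$.

### Fibres

On $\mathcal H=L^2(\Omega)^d$ put
$$a=A(G(0)),\qquad b_0=a-\bar a,\qquad b_i=A^{(i)}(G(0))\ \ (i\ge1),\qquad\Gamma_q=\Gamma[a,\pi(P+q)].$$
Since $\Gamma[\bar a,\pi(P+q)]=M(P+q)$,
$$\Gamma_q-M(P+q)=-\Gamma_qb_0M(P+q)=-M(P+q)b_0\Gamma_q.\tag{4}$$
Hence $1+M(P+q)b_0$ has inverse $1-\Gamma_qb_0$.

The map $(Y_q)_q\mapsto\int e^{ix\cdot(P+q)}Y_q\,dq$ is a multiple of a unitary map on $L^2(\mathbb R^d;\mathcal H)$. It intertwines $a$ with $A(G(x))$, and $P+q$ with $-i\nabla$. Therefore
$$\Gamma\int e^{ix\cdot(P+q)}Y_q\,dq=\int e^{ix\cdot(P+q)}\Gamma_qY_q\,dq.\tag{5}$$
The operators $\pi(P+q)$, $M(P+q)$ and $\Gamma_q$ are strongly continuous at every $q\ne0$. As $\eta\downarrow0$, $\pi(P+\eta q)$ converges strongly to $\pi(P)+\pi(q)E$.

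### A closed hierarchy

Fix $k\ge0$ and $p=(p_0,\dots,p_k)\in(\mathbb R^d)^{k+1}$. For $S\subset[k]=\{1,\dots,k\}$ put $p_S=p_0+\sum_{j\in S}p_j$. On $\bigoplus_{S\subset[k]}\mathcal H$ define
$$(BY)_S=\sum_{R\subset S}b_{|S\setminus R|}Y_R,\qquad(\mathbf M_pY)_S=M(P+p_S)Y_S,\qquad T_p=B(1+\mathbf M_pB)^{-1}.$$
The operator $1+\mathbf M_pB$ is triangular, and its diagonal blocks have uniformly bounded inverses. So $\sup_p\|T_p\|<\infty$. Since also $T_p=(1+B\mathbf M_p)^{-1}B$,
$$T_p-T_{p'}=-T_p(\mathbf M_p-\mathbf M_{p'})T_{p'}.\tag{6}$$

Operators act on random matrices column by column, and $\mathrm{Id}$ is the constant identity matrix. Define
$$X_k(p)=(T_p)_{[k],\emptyset}\,\mathrm{Id},\qquad K_k(p)=EX_k(p),\qquad\Xi_k=X_k(0).$$
Each $K_k$ is a bounded function of $p$.

Explicitly, $X_k(p)=Z_{[k]}$, where
$$Y_S+M(P+p_S)Z_S=\mathbf 1_{S=\emptyset}\,\mathrm{Id},\qquad Z_S=\sum_{R\subset S}b_{|S\setminus R|}Y_R.\tag{7}$$
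By (4), $Y_\emptyset=(1-\Gamma_{p_0}b_0)\mathrm{Id}$, and $Y_S=-\Gamma_{p_S}\sum_{R\subsetneq S}b_{|S\setminus R|}Y_R$ for $S\ne\emptyset$. Thus $X_k(p)$ is a finite signed sum of words
$$b_{i_n}\Gamma_{p_{S_n}}\cdots b_{i_1}\Gamma_{p_{S_1}}b_{i_0}\,\mathrm{Id},\qquad n\ge0,\quad S_1\subsetneq\dots\subsetneq S_n.\tag{8}$$

**Lemma 1.**

(i) The map $z\mapsto\bar a(z)$ is smooth, $K_0(0)=0$, and $K_k(0)=\bar a^{(k)}(0)$ for $k\ge1$. For $R\subset S$, the block $(T_0)_{S,R}$ is self-adjoint and maps $\mathrm{Id}$ to $\Xi_{|S\setminus R|}$.

(ii) $D^l_sX_k(p)=X_{k+l}(p,s)$ for almost every $s\in(\mathbb R^d)^l$. Hence $J_lX_k(p)=I_l(K_{k+l}(p,\cdot))/l!$.

*Proof.* (i) Let $a_z=A(G(0)+z)$, $b(z)=a_z-\bar a$ and $\Gamma^z=\Gamma[a_z,\pi(P)]$. The operator
$$T(z)=b(z)\big(1+M(P)b(z)\big)^{-1}=b(z)-b(z)\Gamma^zb(z)$$
is self-adjoint and smooth in $z$ in operator norm.

The range of $\pi(P)$ is the space of centred stationary gradient fields, and $\Gamma^z$ annihilates constants. So, for a constant vector $e$, the field $-\Gamma^zb(z)e$ is the corrector gradient $\nabla\phi^z_e$ of $a_z$. Consequently
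$$E\,T(z)e=E\,(a_z-\bar a)(e+\nabla\phi_e^z)=(\bar a(z)-\bar a)e.$$
By Leibniz's rule, the map $C(\cdot)\mapsto\big(\mathbf 1_{R\subset S}\,C^{(|S\setminus R|)}(0)\big)_{S,R}$ preserves products and inverses. Hence $(T_0)_{S,R}=T^{(|S\setminus R|)}(0)$, which proves (i).

(ii) The series (3) can be differentiated termwise, so $\Gamma_q$ preserves the domain of $D$. We may therefore apply $D_s$ to (7):
$$D_sY_S+M(P+p_S+s)D_sZ_S=0,\qquad D_sZ_S=\sum_{R\subset S}\big(b_{|S\setminus R|}D_sY_R+b_{|S\setminus R|+1}Y_R\big).$$
These are the equations (7) for the sets $S\cup\{k+1\}$, with $p_{k+1}=s$. Uniqueness gives $D_sX_k(p)=X_{k+1}(p,s)$. Now iterate and use (2). ∎

### The observable

Write $f(x)=\int e^{iq\cdot x}f_1(q)\,dq$, and set $U=-Mf_1$ and $V=-M\widetilde g$. These functions are bounded and rapidly decreasing. They satisfy $\nabla\bar u(x)=\int e^{iq\cdot x}U(q)\,dq$ and $V=\widetilde{\nabla\bar v}$.

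By (5), $F_\varepsilon=-\int\widetilde g(q+P/\varepsilon)\cdot\Gamma_{\varepsilon q}f_1(q)\,dq$. By (4),
$$\Gamma_q=M(P+q)-M(P+q)(b_0-b_0\Gamma_qb_0)M(P+q).$$
Since $M$ is homogeneous of degree zero, we obtain
$$F_\varepsilon=\int g\cdot\nabla\bar u+\int V(q+P/\varepsilon)\cdot X_0(\varepsilon q)U(q)\,dq.\tag{9}$$
Hence, for $k\ge1$,
$$J_kF_\varepsilon=\frac1{k!}I_k(\Phi_\varepsilon[K_k]),\qquad\Phi_\varepsilon[K](s):=\int V(q+\Sigma s/\varepsilon)\cdot K(\varepsilon q,s)U(q)\,dq.\tag{10}$$
For a constant matrix $C$,
$$\Phi_\varepsilon[C](s)=\int e^{ix\cdot\Sigma s/\varepsilon}\,\nabla\bar v\cdot C\nabla\bar u\,dx.\tag{11}$$

## 3. The high chaoses

Fix an integer $N>d/\beta$.

**Lemma 2.** For $r\ge2$, uniformly in $q$, we have $\|[\Gamma_qY](0)\|_{L^r}\lesssim\|[Y](0)\|_{L^{r+1}}$. In particular, if $Y$ is a word (8), all moments of $[Y](0)$ are bounded uniformly in $p$.

*Proof.* Let $v=\Gamma_qY$. Put $Y'=Y$ if $q\ne0$, and $Y'=Y+E[av-Y]$ if $q=0$. Then $\Gamma_{q+\eta s}Y'\to v$ as $\eta\downarrow0$, for every $s$. For $q\neq0$ this is strong continuity. For $q=0$ it holds because $v\in\operatorname{ran}\pi(P)$, while $av-Y'$ is orthogonal both to that range and to the constants.

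Take $\varphi\in C_c^\infty$ equal to $1$ on $B_2$, and let $h_\eta(x)=\varphi(\eta x)e^{iq\cdot x}Y'(x)$. By (5) and dominated convergence,
$$\sup_x\|\Gamma h_\eta(x)-\varphi(\eta x)e^{iq\cdot x}v(x)\|\to0.$$
By (CZ), some $x_\eta\in B_{1/\eta}$ satisfies
$$\|[\Gamma h_\eta](x_\eta)\|_{L^r}\lesssim\|[Y'](0)\|_{L^{r+1}}\lesssim\|[Y](0)\|_{L^{r+1}}.$$
By stationarity, $[\Gamma h_\eta](x_\eta)$ converges in law to $[v](0)$. Fatou's lemma finishes the proof. ∎

**Proposition 3.** For each $j\ge0$ and all bounded Borel $\chi\in L^2(\mathbb R^d)$, uniformly in $p$,
$$\|D^N\chi(P)X_j(p)\|\lesssim\|\chi\|_{L^2(\mathbb R^d)}.$$

*Proof.* The square of the left side is the integral of $|\chi|^2$ against a finite measure. So it suffices to treat Schwartz $\chi$. By (2) and Lemma 1, this square equals $\int\omega\,d\mu^{\otimes N}$, where
$$\omega(s)=\|\chi(P+\Sigma s)X_{j+N}(p,s)\|^2.$$

*Step 1.* We show that for every $l$, every unit cube $\mathsf Q$, and all values of the other variables,
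$$\int_{\mathsf Q}\omega(s)\,ds_l\lesssim\|\chi\|_2^2.\tag{12}$$

Consider one column of one word (8), and write $y=s_l$. The sets $S_i$ are nested, so this column has the form $L_yY$. Here $Y$ is a column of a word that does not depend on $y$, and $L_y$ is a product of operators $b_i$ and $\Gamma_{q_i+y}$.

Let $L$ be the corresponding product on $L^2(\mathbb R^d\times\Omega)^d$, with factors $b_i(x)$ and $e^{-iq_i\cdot x}\Gamma e^{iq_i\cdot x}$. It acts separately on each realization, and its transpose $L^T$ is a product of the same kind.

Choose $\zeta$ with $\widetilde\zeta(\xi)=\chi(\xi+\sum_{i\ne l}s_i)$. For a unit vector $e$ and $\psi\in C_c^\infty(\mathsf Q)$, formula (5) gives, almost surely,
$$\int\psi(y)\,e\cdot\chi(P+\Sigma s)L_yY\,dy=\int\zeta\,e\cdot L\big(\widetilde\psi\,Y(\cdot)\big)\,dx=\int\widetilde\psi(x)\,L^T(\zeta e)(x)\cdot Y(x)\,dx.$$
Since $\psi$ is supported in a unit cube, Sobolev's inequality and Plancherel's identity give $\int\sup_{B_1(x)}|\widetilde\psi|^2dx\lesssim\|\psi\|_2^2$. The last integral is therefore at most
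$$C\|\psi\|_2\Big(\int[L^T(\zeta e)]^2[Y]^2dx\Big)^{1/2}.$$
Take the supremum over a countable dense family of $\psi$ with $\|\psi\|_2\le1$, square, and take expectations. This gives
$$\int_{\mathsf Q}\|e\cdot\chi(P+\Sigma s)L_yY\|^2dy\lesssim\|[L^T(\zeta e)]\|^2_{L^2(\mathbb R^d;L^4(\Omega))}\,\|[Y](0)\|^2_{L^4}\lesssim\|\zeta\|_2^2.$$
The last step uses Lemma 2 and repeated applications of (CZ), since $\zeta$ is deterministic. Plancherel's identity now gives (12).

*Step 2.* Let $r=N/(N-1)$. Then
$$\omega(s)\prod_i\varrho(s_i)=\prod_{l=1}^N\Big(\omega(s)\prod_{i\ne l}\varrho(s_i)^r\Big)^{1/N}.$$
By Hölder's inequality and (12), the integral of this function over $\mathsf Q_1\times\dots\times\mathsf Q_N$ is at most $C\|\chi\|_2^2\prod_i\|\varrho\|_{L^r(\mathsf Q_i)}$.

Since $N\beta>d$, we have $\varrho\in L^r_{\rm loc}$. By (G2), the norms $\|\varrho\|_{L^r(\mathsf Q)}$ are summable over the lattice cubes. Summing over all products of such cubes proves the proposition. ∎

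Apply the proposition to (9), using $\|V(q+\cdot/\varepsilon)\|_2\lesssim\varepsilon^{d/2}$. With (2), this gives
$$\sum_{k\ge n}\|J_kF_\varepsilon\|^2\lesssim\varepsilon^d/n\qquad(n\ge N).\tag{13}$$

## 4. The kernels near zero frequency

**Lemma 4.** Let $k\ge1$, $\sigma\ge0$ and $0\le t\le d$, with $t<k\beta+2\sigma$. Then, for all $\rho>0$,
$$\int_{|\Sigma s|\le\rho}(1\wedge|s|)^{2\sigma}d\mu^{\otimes k}\lesssim\rho^t.$$
If $|K(p)|\lesssim(1\wedge|p|)^\sigma$, then $\int|\Phi_\varepsilon[K]|^2d\mu^{\otimes k}\lesssim\varepsilon^t$.

If moreover $k\ge2$ and $\mathcal A_\delta=\{s:\delta\le|s_j|\le1/\delta\text{ for all }j\}$, then
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\ \varepsilon^{-t}\int_{\mathcal A_\delta^c}|\Phi_\varepsilon[K]|^2d\mu^{\otimes k}=0.$$

*Proof.* Use $(1\wedge|s|)^{2\sigma}\lesssim\sum_j(1\wedge|s_j|)^{2\sigma}$. Each resulting term is the integral over $B_\rho$ of a convolution of $k$ functions. These are $O(|s|^{t_j-d})$ at zero and $O(|s|^{-d-1})$ at infinity, with $t_j>0$ and $\sum t_j=k\beta+2\sigma$.

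Define $r_j$ by $1-1/r_j=t\,t_j/(d\sum_it_i)$. This is less than $t_j/d$, so the $j$th function lies in $L^{r_j}$. By Young's inequality the convolution lies in $L^r$ with $1-1/r=t/d$. Hölder's inequality gives the first claim.

The rapid decay of $U$ and $V$ gives
$$|\Phi_\varepsilon[K](s)|\lesssim(1+|\Sigma s|/\varepsilon)^{-d-1}\big(\varepsilon^\sigma+(1\wedge|s|)^\sigma\big).\tag{14}$$
Decompose $|\Sigma s|$ dyadically. The second summand contributes $O(\varepsilon^t)$. If $\sigma=0$, the two summands coincide. If $\sigma>0$, the first contributes $O(\varepsilon^{2\sigma+t'})$ for every $t'\in[0,d]$ with $t'<k\beta$, and hence $o(\varepsilon^t)$. This proves the second claim.

For $k\ge2$ all $r_j$ are finite. The $L^{r_j}$ norms outside $\{\delta\le|s_j|\le1/\delta\}$ therefore tend to zero with $\delta$, which gives the last claim. ∎

Define $w_j(\delta)=\|(1\wedge\delta/|P|)\,\Xi_j\|$. For $j<m$ we have $E\Xi_j=K_j(0)=0$, so $w_j(\delta)\to0$ as $\delta\to0$. The next lemma shows that $K_k(p)-K_k(0)$ is *quadratic* in these quantities.

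**Lemma 5.** For every $k\ge0$,
$$|K_k(p)-K_k(0)|\lesssim\sum_{i+j\le k}w_i(|p|)\,w_j(|p|).$$
For $k\ge2$, $K_k$ is continuous at each $p'$ such that $p'_\emptyset=p'_{[k]}=0$ and $p'_S\ne0$ for all other $S$.

*Proof.* Let $\Delta=\mathbf M_p-\mathbf M_0$, with blocks $\Delta_S=M(P+p_S)-M(P)$. Applying (6) twice gives $T_p=T_0-T_0\Delta T_0+T_0\Delta T_p\Delta T_0$. Write $\langle X,Y\rangle=E[X^*Y]$. By Lemma 1(i),
$$K_k(p)-K_k(0)=-\sum_S\langle\Xi_{k-|S|},\Delta_S\Xi_{|S|}\rangle+\sum_{R\subset S}\langle\Delta_S\Xi_{k-|S|},(T_p)_{S,R}\Delta_R\Xi_{|R|}\rangle.\tag{15}$$
The bound $|M(\xi+q)-M(\xi)|\lesssim1\wedge|q|/|\xi|$ handles the second sum.

For the first sum, note that the reflection $G(\cdot)\mapsto G(-\,\cdot)$ preserves the law of $G$. The induced unitary map sends $P$ to $-P$ and commutes with the $b_i$. It also commutes with $M(P)$, since $M$ is even, so it fixes every $\Xi_j$.

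We may therefore replace $\Delta_S$ in the first sum by
$$\tfrac12\big(M(P+p_S)+M(P-p_S)\big)-M(P).$$
The symbol of this operator is $O\big((1\wedge|p|/|\xi|)^2\big)$. Cauchy–Schwarz gives the stated bound.

For continuity, (6) gives
$$K_k(p)-K_k(p')=-\sum_SE\,(T_p)_{[k],S}\big(M(P+p_S)-M(P+p_S')\big)(T_{p'})_{S,\emptyset}\,\mathrm{Id}.$$
Let $p\to p'$. The terms with $S\ne\emptyset,[k]$ tend to zero by strong continuity. The term $S=\emptyset$ is $O(w_0(|p_0|))$.

For $S=[k]$, put $q=p_{[k]}$. The block $(T_p)_{[k],[k]}$ is self-adjoint and maps $\mathrm{Id}$ to $X_0(q)$. By (6), $\|X_0(q)-\Xi_0\|\lesssim w_0(|q|)$. So this term is $O(w_0(|q|))$, which also tends to zero. ∎

Say that **$\mathrm H(\gamma)$ holds** if $|K_k(p)|\lesssim(1\wedge|p|)^\sigma$ for all $k\ge1$ and all $0\le\sigma<\gamma-k\beta/2$. Put
$$\kappa_k(\gamma)=\min(2\gamma,\ \gamma+1,\ 2+k\beta/2),\qquad\gamma_*=\tfrac12\min(m\beta,\ \beta+4).$$

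**Proposition 6.** Suppose that $\mathrm H(\gamma)$ holds, with $0<\gamma\le m\beta/2$. Then, for $j,k\ge0$ and $0<\rho\le1$,
$$\|\mathbf 1_{|P|\le\rho}\Xi_j\|\lesssim\rho^\sigma\qquad\text{if }\sigma<\min(\gamma-j\beta/2,\ d/2),\tag{16}$$
$$|K_k(p)-K_k(0)|\lesssim(1\wedge|p|)^\sigma\qquad\text{if }0\le\sigma<\kappa_k(\gamma)-k\beta/2.\tag{17}$$
Moreover, $\mathrm H(\gamma_*)$ always holds.

*Proof.* In (16) we may assume $\sigma>0$. Then $j<m$, so $E\Xi_j=0$. By Lemma 1(ii) and Proposition 3,
$$\|\mathbf 1_{|P|\le\rho}\Xi_j\|^2\lesssim\sum_{1\le l<N}\int_{|\Sigma s|\le\rho}|K_{j+l}(0,s)|^2d\mu^{\otimes l}+\rho^d.$$
For each $l$, choose $\sigma'\ge0$ with $\sigma'>\sigma-l\beta/2$, such that either $\sigma'=0$ or $\sigma'<\gamma-(j+l)\beta/2$. Then $|K_{j+l}(0,s)|\lesssim(1\wedge|s|)^{\sigma'}$. Lemma 4 with $t=2\sigma$ gives (16).

Since $d/2\ge1$, a dyadic sum turns (16) into $w_j(\delta)\lesssim\delta^\sigma$ for $\delta\le1$ and $\sigma<\min(1,\gamma-j\beta/2)$. For $i+j\le k$, checking the four cases shows that
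$$\min(1,\gamma-i\beta/2)+\min(1,\gamma-j\beta/2)\ge\kappa_k(\gamma)-k\beta/2.$$
Lemma 5 now gives (17).

We have $K_k(0)=0$ for $k<m$, and $\kappa_k\ge\kappa_1$ for $k\ge1$. So (17) shows that
$$\mathrm H(\gamma)\ \Longrightarrow\ \mathrm H\big(\min(2\gamma,\gamma+1,\gamma_*)\big),$$
the conditions for $k\ge m$ being vacuous. The statement $\mathrm H(\beta/2)$ is itself vacuous. Starting from it, we reach $\mathrm H(\gamma_*)$ in finitely many steps. ∎

## 5. Proof of Theorem 1

We first establish the following property.

> **(∗)** For each $k\ge1$ there is $\sigma_k\ge0$ with $k\beta+2\sigma_k>\alpha$ and $|K_k(p)-K_k(0)|\lesssim(1\wedge|p|)^{\sigma_k}$.

If $\alpha<\beta+4$, then $\gamma_*\ge\alpha/2$ and $\kappa_k(\gamma_*)>\alpha/2$. So (∗) follows from (17), with $\sigma_k=0$ when $k\beta>\alpha$.

If $A$ is even and $m=2$, then $X_1(p)$ is odd under $G\mapsto-G$, so $K_1\equiv0$. Hence $\mathrm H(\beta)$ holds. For $k\ge2$ we have $\kappa_k(\beta)>\beta\ge\alpha/2$, and (∗) follows again.

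### The reduction (1)

Suppose $m\beta\le d$. Apply Lemma 4 to the following kernels:

- $K_k$ for $k<m$, with exponent $\sigma_k$;
- $K_m-\bar a^{(m)}(0)$, with exponent $\sigma_m$;
- $K_k$ for $m<k<N$, with exponent $0$.

In each case $k\beta+2\sigma>m\beta$. So each contributes variance $O(\varepsilon^t)$, with $t$ as in the theorem. The chaoses of order at least $N$ contribute $O(\varepsilon^d)$ by (13). By (11), the remaining term is
$$S_\varepsilon=I_m\big(\widetilde\Psi(\Sigma s/\varepsilon)\big)=\int\Psi(x)H_m(G(x/\varepsilon))\,dx.$$
This proves (1).

### Case (a)

By the scaling of white noise, $\varepsilon^{-m\beta/2}S_\varepsilon$ has the law of
$$\int\widetilde\Psi(\Sigma s)\prod_j\big(\varepsilon^{d-\beta}\varrho(\varepsilon s_j)\big)^{1/2}\,W(ds_1)\cdots W(ds_m).$$
By (G2), $\varepsilon^{d-\beta}\varrho(\varepsilon s)$ tends to $\varrho_0|s|^{\beta-d}$ and is bounded by $C|s|^{\beta-d}$. The Riesz composition formula gives
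$$\int|\widetilde\Psi(\Sigma s)|^2\prod_j|s_j|^{\beta-d}ds=C\int|\widetilde\Psi(\xi)|^2|\xi|^{m\beta-d}d\xi<\infty.$$
The kernels therefore converge in $L^2$ by dominated convergence, and (a) follows.

### Case (b)

We use the chaotic central limit theorem [NP, Theorem 6.3.1]. It states that a centred family is asymptotically Gaussian if:

- the variance of each chaos converges;
- the contractions of orders $1,\dots,k-1$ of each $k$th kernel tend to zero;
- the tails of the chaos expansion are uniformly small in $L^2$.

The limiting variance is the sum of the limiting variances of the chaoses.

Here $\Psi\in L^1\cap L^\infty$, and its autocorrelation is continuous. Since $c(x)^m\sim c_\infty^m|x|^{-d}$,
$$ES_\varepsilon^2=m!\iint\Psi(x)\Psi(y)\,c\big(\tfrac{x-y}\varepsilon\big)^mdx\,dy\sim m!\,c_\infty^m|S^{d-1}|\,\varepsilon^d|\log\varepsilon|\int\Psi^2.$$
Using $|c(x)|\lesssim|x|^{-\beta}$, the squared norm of the $r$th contraction, for $1\le r<m$, is at most
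$$C\varepsilon^{2d}\iint|\Psi(x)\Psi(z)|\Big(\int\frac{|\Psi(y)|\,dy}{|x-y|^{r\beta}|y-z|^{(m-r)\beta}}\Big)^2dx\,dz.$$
The inner integral is $O(\log(2+|x-z|^{-1}))$. The whole expression is thus $O(\varepsilon^{2d})=o\big((\varepsilon^d|\log\varepsilon|)^2\big)$. Together with (1), this proves (b).

### Case (c)

Lemma 4 applies to every $K_k$ with $t=d$: take $\sigma=\sigma_k$ for $k<m$, and $\sigma=0$ for $k\ge m$.

For $k=1$, the function $(1\wedge|s|)^{2\sigma_1}\varrho(s)$ is bounded and tends to zero at the origin. So (14) gives $\|J_1F_\varepsilon\|^2=o(\varepsilon^d)$.

For $k\ge2$, first restrict the kernel $\varepsilon^{-d/2}\Phi_\varepsilon[K_k]$ to $\mathcal A_\delta$. In its squared norm, substitute $s_k=\varepsilon\xi-s_1-\dots-s_{k-1}$. Lemma 5 gives convergence of the integrand almost everywhere, and (14) gives domination. We evaluate the limit by (11) and Plancherel's identity, and remove the restriction by Lemma 4. This gives $\varepsilon^{-d}\|J_kF_\varepsilon\|^2\to\varsigma_k^2$, where
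$$\varsigma_k^2=\frac{(2\pi)^d}{k!}\iint|\nabla\bar v(x)\cdot K_k(0,s)\nabla\bar u(x)|^2\prod_{j=1}^k\varrho(s_j)\,ds_1\cdots ds_{k-1}\,dx,\qquad\varsigma^2:=\sum_{k\ge2}\varsigma_k^2,\tag{18}$$
with $s_k=-s_1-\dots-s_{k-1}$. By (13), the series converges and the chaos tails are uniformly small.

Now view the restricted kernel as an integral operator from $r$ variables to $k-r$ variables, with $1\le r<k$. The density $\varrho$ is bounded on $\{\delta\le|s|\le1/\delta\}$. So (14) and Schur's test bound the operator norm by $C_\delta\,\varepsilon^{-d/2}\varepsilon^d$.

The norm of the $r$th contraction is at most the operator norm times the Hilbert–Schmidt norm, so it tends to zero. Contractions are continuous in the $L^2$ norm of the kernel, so Lemma 4 again removes the restriction. The chaotic central limit theorem proves the convergence in (c).

If $m<\infty$, Lemma 5 gives $K_m(p)\to\bar a^{(m)}(0)$ as $p\to0$, because every product $w_iw_j$ there has an index below $m$. Also $\varrho>0$ near zero, and $m\ge2$. Hence $\varsigma_m^2>0$ when $\Psi\not\equiv0$.

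### Centring

By (9),
$$EF_\varepsilon-\int g\cdot\nabla\bar u=\int V(q)\cdot K_0(\varepsilon q)U(q)\,dq.$$
If $\alpha<4$, then $\kappa_0(\gamma_*)>\alpha/2$. By (17), this bias is $o(\varepsilon^{\alpha/2})$. ∎

## 6. Proof of Theorem 2

Now $d>4$, $m\ge2$ and $\gamma_*=2+\beta/2$. By (16), $\|\mathbf 1_{|P|\le\rho}\Xi_j\|\lesssim\rho^{3/2}$ for $j=0,1$. So $|P|^{-1}\Xi_0$ and $|P|^{-1}\Xi_1$ are square integrable. Lemma 5 then gives $|K_1(p)|\lesssim|p|^2$.

The operators $\Gamma_{\varepsilon q}$ converge strongly as $\varepsilon\to0$. Hence $T_{\varepsilon p}$ has a strong limit, which we call $T^p$. Take $k=1$ in (15), with the first sum symmetrized as in the proof of Lemma 5. Dominated convergence in the spectral variable gives $\varepsilon^{-2}K_1(\varepsilon p)\to Q(p)$, where
$$\begin{aligned}Q(p)={}&-\frac12\sum_S\big\langle\Xi_{1-|S|},((p_S\cdot\nabla)^2M)(P)\,\Xi_{|S|}\big\rangle\\&+\sum_{R\subset S}\big\langle(p_S\cdot\nabla M)(P)\,\Xi_{1-|S|},\ T^p_{S,R}\,(p_R\cdot\nabla M)(P)\,\Xi_{|R|}\big\rangle.\end{aligned}\tag{19}$$
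The pairings in the first sum are absolutely convergent spectral integrals.

By (10) and the scaling argument of case (a), $\varepsilon^{-2-\beta/2}J_1F_\varepsilon$ converges in law to
$$\mathcal G=\varrho_0^{1/2}\int\Big(\int V(q+s)\cdot Q(q,s)U(q)\,dq\Big)|s|^{(\beta-d)/2}\,W(ds),\tag{20}$$
and its variance converges to $E\mathcal G^2$.

For $k\ge2$ we have $\kappa_k(\gamma_*)>\gamma_*$. Suppose first that $\alpha>\beta+4$. Then Lemma 4 gives $\|J_kF_\varepsilon\|^2=o(\varepsilon^{\beta+4})$, using (17) for $2\le k<m$ and boundedness of $K_k$ for $k\ge m$. With (13), this proves the first assertion.

If $\alpha=\beta+4$, then (∗) holds for all $k\ge2$. Section 5 therefore applies to $F^\circ_\varepsilon-J_1F_\varepsilon$. It remains to add back the first chaos.

- In (a), the same rescaling of white noise treats the first and $m$th chaoses jointly.
- In (b), the first chaos has variance $O(\varepsilon^d)$ and is negligible.
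- In (c), it adds $E\mathcal G^2$ to the variance in the chaotic central limit theorem. ∎

## 7. Proof of Theorem 3

For scalar $A$, isotropy of $G$ makes $\bar a(z)$ scalar. Choose $h_0,\dots,h_m\in C_c^\infty(\mathbb R)$ with
$$Eh_j^{(k)}(G(0))=E[h_jH_k(G(0))]=\delta_{jk},\qquad0\le j,k\le m.$$
This is possible because these linear functionals are independent.

Let $\varphi$ be small and range over a finite-dimensional subspace of $C_c^\infty$. For $A=1+\varphi$, formula (3) shows that $\bar a(z)$ is jointly smooth in $(\varphi,z)$. It also gives
$$\bar a(z)=1+E\varphi(G(0)+z)+O(|\varphi|^2),$$
locally in $C^m$ with respect to $z$.

**Every rank occurs.** Let $h\in C_c^\infty$ have vanishing Hermite coefficients of orders $0,\dots,m-1$, and a nonzero coefficient of order $m$. The implicit function theorem gives $\tau_j(\eta)=O(\eta^2)$ such that
$$A_\eta=1+\eta h+\sum_{1\le j<m}\tau_j(\eta)h_j$$
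has $\bar a^{(k)}(0)=0$ for $1\le k<m$. Also $\bar a^{(m)}(0)=\eta\,Eh^{(m)}(G(0))+O(\eta^2)$. So $A_\eta$ has rank $m$ for small $\eta>0$. For $m=2$ and even $h$, the even function $1+\eta h$ already has rank $2$.

**The limit $\mathcal G$ can be nonzero.** Assume $\min(m\beta,d)\ge\beta+4$. We first choose $h$ so that, in addition,
$$\theta:=\big\langle|P|^{-1}h(G(0)),\ |P|^{-1}h'(G(0))\big\rangle\ne0.$$
We have
$$\frac1{n!}\big\||P|^{-1}H_n(G(0))\big\|^2=C_d\int c(x)^n|x|^{2-d}dx.$$
This is positive, and it is bounded for $n\ge m-1$ because $(m-1)\beta\ge4$. So $\theta$ is continuous in the Gaussian $W^{1,2}$ norm on functions whose Hermite coefficients below order $m$ vanish. It is positive for $H_m+H_{m+1}$. Approximating this polynomial by $C_c^\infty$ functions, and correcting with $h_0,\dots,h_{m-1}$, gives the required $h$.

For $A_\eta$, every $b_i$ is $O(\eta)$, and the constants in (CZ) are uniform in $\eta$. Every word (8) contains some $b_i$. Thus the bounds on $T_p$ and in Proposition 3 gain a factor $\eta$. The proof of Proposition 6 preserves this factor, so
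$$\|\mathbf 1_{|P|\le\rho}\Xi_j\|\lesssim\eta\rho^{3/2},\qquad j=0,1.$$
By (8), $\Xi_j/\eta\to h^{(j)}(G(0))\,\mathrm{Id}$ in $L^2$. By the last bound, this convergence persists after applying $|P|^{-1}$.

The second sum in (19) is $O(\eta^3|p|^2)$. In the first sum, $M=\pi/\bar a$ with $\bar a\to1$, and the cross-spectral density of $h(G)$ and $h'(G)$ is radial. Therefore
$$\eta^{-2}Q(q,s)=Q^0(q,s)+o(1)\,(|q|^2+|s|^2),\qquad Q^0(q,s)=-\frac\theta2\big(\Lambda(q)+\Lambda(q+s)\big),$$
where $\Lambda(q)$ is the average of $(q\cdot\nabla)^2\pi$ over the unit sphere.

On that sphere, $\partial_1^2(\xi_1^2/|\xi|^2)=(1-\xi_1^2)(2-8\xi_1^2)$. The averages of $\xi_1^2$ and $\xi_1^4$ are $1/d$ and $3/(d(d+2))$. Hence
$$q\cdot\Lambda(q)q=\frac{2(d-1)(d-2)}{d(d+2)}|q|^4.$$
So the polynomial $(q+s)\cdot Q^0(q,s)q$ is not identically zero.

It follows that $\int V(q+s)\cdot Q^0(q,s)U(q)\,dq$ is the Fourier transform of a nonzero constant-coefficient bilinear differential operator applied to $(\bar v,\bar u)$. By prescribing derivatives at one point, choose $\bar u,\bar v\in C_c^\infty$ on which this operator does not vanish. They are the homogenized solutions for $f=-\bar a\nabla\bar u$ and $g=-\bar a\nabla\bar v$. By (20), $\eta^{-4}E\mathcal G^2$ has a positive limit. So $\mathcal G\ne0$ for small $\eta$. ∎
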